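\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\E}{E}

\title{A Short Proof that Concavity of Consumption Functions Characterizes Constant Relative Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{Toda2021} has shown that a utility function on the positive half-line, subject to regularity conditions, always generates concave consumption functions if and only if its relative risk aversion is constant. This note gives a short and self-contained proof of both directions. Necessity follows by scaling up a single budget. Sufficiency follows by averaging two optimal plans. The proof uses no third derivative, no inverse of marginal utility, and no dynamic programming.
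\end{abstract}

\section{Introduction}

When consumption is concave in wealth, poor households spend more of a windfall than rich ones, so the distribution of wealth matters for aggregate demand. \citet{CarrollKimball1996} derived this shape from optimal saving under hyperbolic absolute risk aversion (HARA). Later work allows for borrowing constraints: \citet{Jensen2018} uses a theory of quasi-concave differences, and \citet{MaStachurskiToda2020} show that time iteration preserves concavity under constant relative risk aversion (CRRA). In the other direction, \citet[Theorem 4]{Toda2021} proves that, among utility functions on $(0,\infty)$ with $u'>0$, $u''<0$, $u'''>0$ and Inada conditions, only CRRA guarantees concavity. Deterministic problems are enough for this conclusion, as shown by \citet[Theorem 5.10]{Muraviev2011} and \citet{Toda2026}.

All three necessity proofs invert marginal utility in the Euler equation and study the curvature of the resulting map. The sufficiency proofs of \citet{MaStachurskiToda2020} and \citet{Toda2026} carry the concavity of that map from one period to the next. This note shows that the map can be dispensed with. For necessity, I use only the fact that a concave consumption function responds at most proportionally when resources are scaled up. For sufficiency, I observe that under CRRA the average of two optimal plans satisfies the Euler inequality, and that a feasible plan with this property cannot begin with more consumption than the optimal one. The argument proves the whole theorem, under weaker assumptions on utility and for arbitrary shock processes.

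\section{Main result}\label{sec:main}

The model is that of \citet{Toda2021}. Throughout, the utility function $u:(0,\infty)\to\mathbb{R}$ is twice differentiable, with $u'>0$, $u''<0$, and $u'(0+)=\infty$. Discount factors $\beta_t>0$, gross returns $R_t>0$, and incomes $Y_t\ge0$ are adapted to a filtration $(\mathcal{F}_t)_{t=0}^T$ with $\mathcal{F}_0$ trivial. Write $B_0=1$ and $B_t=\beta_1\cdots\beta_t$. Starting from wealth $w_0=w$, the agent solves
\begin{subequations}\label{eq:problem}
\begin{align}
&\text{maximize} && \E\sum_{t=0}^T B_tu(c_t)\\
&\text{subject to} && w_{t+1}=R_{t+1}(w_t-c_t)+Y_{t+1}\ge0\quad(t<T),\qquad c_T\le w_T.\label{eq:budget}
\end{align}
\end{subequations}
A \emph{plan} is an adapted process $c=(c_t)$ with $c_t>0$ that satisfies \eqref{eq:budget} almost surely. The inequalities in \eqref{eq:budget} are lower bounds on saving $s_t=w_t-c_t$, namely $s_t\ge-Y_{t+1}/R_{t+1}$ and $s_T\ge0$. A plan has \emph{finite utility} if every $B_tu(c_t)$ is integrable. It is \emph{optimal} if it has finite utility and no plan from the same wealth has a larger (possibly infinite) expected utility.

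By strict concavity there is at most one optimal plan from $w$. Its initial consumption $C(w)$ is the \emph{consumption function}. As in \citet{Toda2021}, statements about $C$ presuppose that optimal plans exist, which is automatic when there are finitely many states and $w>0$.\footnote{Allow zero consumption and set $u(0)=u(0+)$. The feasible set is then compact and the objective is upper semicontinuous, so there is a maximizer. Its value is finite, because consuming half of wealth at every date is a plan. Since $u'(0+)=\infty$, a maximizer with a zero coordinate could be improved by a small move toward that plan.} Given the history up to date $t$, what remains is a problem of the same form with horizon $T-t$, so it is enough to study consumption at date 0.

Sufficiency rests on two lemmas, neither of which requires CRRA. The first is the familiar condition that saving slightly more, which is always allowed, does not pay.

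\begin{lem}\label{lem:euler}
An optimal plan $c$ satisfies the Euler inequality
\begin{equation}
\E_t[\beta_{t+1}R_{t+1}u'(c_{t+1})]\le u'(c_t)\quad\text{for all }t<T.\label{eq:euler}
\end{equation}
\end{lem}

The second says that, among the plans satisfying \eqref{eq:euler}, the optimal one starts highest.

\begin{lem}\label{lem:compare}
Let $c$ be optimal, and let $\bar c$ be a plan from the same wealth that has finite utility and satisfies \eqref{eq:euler}. Then $c_0\ge\bar c_0$.
\end{lem}

With finitely many states, Lemma \ref{lem:compare} can be seen by walking down the event tree. Suppose that $c_t<\bar c_t$ and $w_t\ge\bar w_t$ at some node with $t<T$. Then $s_t>\bar s_t$, so the bound on saving is slack for $c$, and its first-order condition gives
\begin{equation*}
\E_t[\beta_{t+1}R_{t+1}u'(c_{t+1})]=u'(c_t)>u'(\bar c_t)\ge\E_t[\beta_{t+1}R_{t+1}u'(\bar c_{t+1})].
\end{equation*}
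Hence $c_{t+1}<\bar c_{t+1}$ at some successor node, where also $w_{t+1}>\bar w_{t+1}$. If $c_0<\bar c_0$, we thus reach a terminal node at which the optimal plan wastes $s_T>\bar s_T\ge0$, which is impossible. The appendix proves both lemmas for arbitrary shocks.

\begin{thm}\label{thm:main}
If the consumption function of the one-period problem ($T=1$) is concave on $(0,\infty)$ for all constants $\beta,R,Y>0$, then $u$ is CRRA. Conversely, if $u$ is CRRA, then the consumption function of \eqref{eq:problem} is concave for every horizon $T$ and every process $(\beta_t,R_t,Y_t)$.
\end{thm}

A constant is a random variable with finite support, so Theorem \ref{thm:main} contains \citet[Theorem 4]{Toda2021}. The conditions $u'''>0$ and $u'(\infty)=0$ imposed there are not needed.

\begin{proof}
\emph{Necessity.} Fix $x,y>0$, and choose $\beta,R>0$ with $\beta R=u'(x)/u'(y)$. In terms of total resources $m=w+Y/R$, the agent maximizes $u(c)+\beta u(R(m-c))$ over $0<c<m$. Since $u''<0$ and $u'(0+)=\infty$, the maximizer $D(m)$ is the unique root of
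\begin{equation}
u'(c)=\beta Ru'(R(m-c)).\label{eq:foc}
\end{equation}
By hypothesis $D$ is concave on $(Y/R,\infty)$ for every $Y>0$, and hence on $(0,\infty)$. As $D(0+)=0$, it follows that $D(\lambda m)\le\lambda D(m)$ for all $\lambda\ge1$.

Take $m=x+y/R$, so that $D(m)=x$ by \eqref{eq:foc}. With resources $\lambda m$, the agent consumes at most $\lambda x$ today, and therefore at least $\lambda y$ tomorrow. Since $u'$ is decreasing, \eqref{eq:foc} gives $u'(\lambda x)\le\beta Ru'(\lambda y)$, that is,
\begin{equation}
\frac{u'(\lambda x)}{u'(x)}\le\frac{u'(\lambda y)}{u'(y)}\quad\text{for all }\lambda\ge1.\label{eq:scale}
\end{equation}
Both sides equal 1 at $\lambda=1$, so comparing right derivatives there yields
\begin{equation*}
\frac{xu''(x)}{u'(x)}\le\frac{yu''(y)}{u'(y)}.
\end{equation*}
Because $x$ and $y$ are arbitrary, relative risk aversion is constant.

\emph{Sufficiency.} Normalize $u'(x)=x^{-\gamma}$ with $\gamma>0$. Then \eqref{eq:euler} reads
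\begin{equation}
\E_t\left[\beta_{t+1}R_{t+1}(c_{t+1}/c_t)^{-\gamma}\right]\le1.\label{eq:growth}
\end{equation}
Let $c^1,c^2$ be optimal from $w^1,w^2$, and let $0<\alpha<1$. The constraints are linear, so $\bar c=\alpha c^1+(1-\alpha)c^2$ is a plan from $\bar w=\alpha w^1+(1-\alpha)w^2$. It has finite utility because $\bar c_t$ lies between $c^1_t$ and $c^2_t$. Its growth rate is a weighted average of the two growth rates, with weights known at date $t$:
\begin{equation}
\frac{\bar c_{t+1}}{\bar c_t}=\theta_t\frac{c^1_{t+1}}{c^1_t}+(1-\theta_t)\frac{c^2_{t+1}}{c^2_t},\qquad\theta_t=\frac{\alpha c^1_t}{\bar c_t}\in(0,1).\label{eq:average}
\end{equation}
By Lemma \ref{lem:euler}, $c^1$ and $c^2$ satisfy \eqref{eq:growth}. Since $z\mapsto z^{-\gamma}$ is convex, so does $\bar c$. Lemma \ref{lem:compare} now gives
\begin{equation*}
C(\bar w)\ge\bar c_0=\alpha C(w^1)+(1-\alpha)C(w^2).\qedhere
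\end{equation*}
\end{proof}

\citet{Toda2021} shows by a further change of variables that the discount factor may be held fixed. Here that refinement needs no extra work.

\begin{cor}\label{cor:fixed}
The first assertion of Theorem \ref{thm:main} remains true if either $\beta$ or $R$ is fixed at an arbitrary positive value.
\end{cor}

\begin{proof}
The necessity argument prescribes only the product $\beta R$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The characterization in Theorem \ref{thm:main} is known, and the contribution of this note is the proof. I first compare it with its predecessors and identify what it borrows.

For necessity, \citet{Toda2021} transfers concavity to the map $s\mapsto(u')^{-1}(\E[\beta Ru'(Rs+Y)])$ and differentiates this map twice. He then applies the equality case of the Cauchy--Schwarz inequality, solves a functional inequality, and integrates a differential equation. The closest arguments to the present one are the two deterministic proofs. \citet{Muraviev2011} passes to the map $x\mapsto(u')^{-1}(Ru'(Rx))$ and examines the curvature of its difference quotients in $R$ on either side of $R=1$. \citet{Toda2026}, assuming $u'''>0$, pairs each discount factor with its reciprocal and deduces that an auxiliary function is linear. The use of deterministic problems with $\beta R$ on both sides of 1 belongs to these papers: exchanging $x$ and $y$ in \eqref{eq:scale} replaces $\beta R$ by its reciprocal. The simplification is that the bound $D(\lambda m)\le\lambda D(m)$ replaces the whole curvature analysis and compares relative risk aversion at any two points directly. The last step is essentially the classical fact that additively separable homothetic preferences have power form \citep{Burk1936}.

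For sufficiency, \citet{Toda2021} refers to \citet[Proposition 2.5 and Remark 2.1]{MaStachurskiToda2020}. That argument characterizes the optimal policy by time iteration, proves concavity of the inverted Euler map by Minkowski's inequality, transfers it to the updated policy, and iterates. \citet{Toda2026} gives a version by backward induction. The proof above compares plans from just three wealth levels, so it needs no recursive characterization of the optimum and no regularity of policy or value functions. Its ingredients have well-known relatives. The weights in \eqref{eq:average} are those of the usual convexity proof of Minkowski's inequality. Lemma \ref{lem:compare} is a counterpart for plans of the monotonicity of time iteration \citep{Coleman1990}, and an analogue of the fact that the solution of an obstacle problem is its least supersolution \citep[Chapter II]{KinderlehrerStampacchia1980}. Its proof in the appendix takes a pointwise minimum, the basic device of lattice programming \citep{Topkis1978}.

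The sufficiency proof uses nothing about the borrowing constraints except that they are lower bounds on saving. It therefore applies unchanged if limits $s_t\ge-b_t$, possibly random, are added. It also applies when $T=\infty$, provided that optimal plans exist and finite utility is taken to mean $\sum_t\E|B_tu(c_t)|<\infty$. No transversality condition enters, because the bound \eqref{eq:gain} below is uniform in $n$.

Finally, the passage from CRRA to HARA is the translation noted by \citet{Toda2021}. If $u$ has domain $(x_0,\infty)$, subtracting $x_0$ from consumption, wealth, and income preserves the budget equation. Applied to $x\mapsto u(x_0+x)$, Theorem \ref{thm:main} then singles out the utility functions with $-u''(x)/u'(x)=\gamma/(x-x_0)$.

\appendix

\section{Proof of lemmas}

\begin{proof}[Proof of Lemma \ref{lem:euler}]
Fix $t<T$ and an event $A\in\mathcal{F}_t$ on which $B_t$ and $1/c_t$ are bounded. On $A$, save a small extra amount $\varepsilon>0$ at date $t$ and consume the proceeds at date $t+1$. This raises $s_t$ and leaves saving at other dates unchanged, so the result is a plan. The loss at date $t$ is bounded and the gain at date $t+1$ is nonnegative, so optimality implies
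\begin{equation*}
\E\left[1_AB_{t+1}\frac{u(c_{t+1}+\varepsilon R_{t+1})-u(c_{t+1})}{\varepsilon}\right]\le\E\left[1_AB_t\frac{u(c_t)-u(c_t-\varepsilon)}{\varepsilon}\right].
\end{equation*}
Let $\varepsilon\downarrow0$. Fatou's lemma on the left and bounded convergence on the right give $\E[1_AB_{t+1}R_{t+1}u'(c_{t+1})]\le\E[1_AB_tu'(c_t)]$. Every event in $\mathcal{F}_t$ is an increasing union of such events $A$, so \eqref{eq:euler} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Suppose that $c_0<\bar c_0$. We improve on $c$ by saving $\min\{s_t,\bar s_t\}$ at every date, which respects the lower bounds on saving. Saving falls by $\delta_t=(s_t-\bar s_t)^+$, so consumption becomes $c_t+h_t$, where
\begin{equation*}
h_0=\delta_0=\bar c_0-c_0>0,\qquad h_t=\delta_t-R_t\delta_{t-1}\quad(t\ge1).
\end{equation*}
For $t\ge1$, put $p=s_t-\bar s_t$ and $q=R_t(s_{t-1}-\bar s_{t-1})$. Then $h_t=p^+-q^+$ lies between $0$ and $p-q=\bar c_t-c_t$. Thus $c_t+h_t$ lies between $c_t$ and $\bar c_t$ at every date. In particular $c+h$ is a plan with finite utility, and by concavity its gain at date $t$ satisfies
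\begin{equation*}
G_t:=B_t[u(c_t+h_t)-u(c_t)]\ge B_tu'(c_t+h_t)h_t\ge B_tu'(\bar c_t)h_t.
\end{equation*}
The first inequality is strict at $t=0$.

Let $a_t=\E[B_tu'(\bar c_t)\delta_t]\in[0,\infty]$. Then $a_0<G_0$, and for $t\ge1$ the Euler inequality for $\bar c$ gives
\begin{equation*}
a_t\le\E G_t+\E[B_tR_tu'(\bar c_t)\delta_{t-1}]\le\E G_t+a_{t-1}.
\end{equation*}
Hence every $a_t$ is finite, and summing yields
\begin{equation}
\sum_{t=0}^n\E G_t\ge G_0-a_0+a_n\ge G_0-a_0>0\quad\text{for all }n\le T.\label{eq:gain}
\end{equation}
Taking $n=T$ contradicts the optimality of $c$.
\end{proof}

\end{document}
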